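# A Short Proof of the Eight-Mode Theorem for Layered Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we give a short proof of the theorem of Huang, Suh and Zheng on multi-hop networks with identical layers. The theorem expresses the linear information coupling sum capacity of a long two-user network as the largest of eight harmonic means. We obtain the converse from one linear identity, with no linear program, continuity lemma, path decomposition or induction. The proof covers all nonnegative channel parameters at once. It also shows that, with $L\ge5$ layers, the sum capacity is within a factor $L/(L-4)$ of its limit.

## I. Introduction

Two users who know the same message can cooperate in sending it, and so send it more cheaply. In a multi-hop network this saving has a price, since the preceding hop must first deliver the message to both of them. It is then natural to ask which pattern of private and common messages gives the largest throughput over many hops.

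Earlier works made this question precise for users who communicate by slightly perturbing fixed input distributions. Borade-Zheng [1] approximated the Kullback-Leibler divergence locally by a squared Euclidean distance. Huang-Zheng [2] built on this approximation to formulate the *linear information coupling* (LIC) problems. Huang-Suh-Zheng [3] developed a deterministic model for layered networks (see also [4]). Their main structural result [3, Theorem 2] says that, for identical layers and a growing number of hops, one of eight communication modes is optimal.

The work in that theorem lies in the converse. The proof in [3] averages a scheme over the layers to obtain a nearly balanced single-layer scheme. It passes to an exactly balanced one through a continuity lemma, proved in an appendix by cases according to which parameters vanish. It then solves a linear program in two further cases. We know of no shorter proof in the literature, although the theory of minimum cycle means [5] suggests one, which we compare with ours in Section IV-A.

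Our contribution is a converse in which the scheme is never balanced, decomposed or optimized. We express three of the nine link flows through the other six and two boundary terms, and substitute them into the resource constraint. The result consists of seven nonnegative terms and two bounded ones.

Several ingredients are borrowed. The summation over layers and the achievable scheme are from [3]. Shifting link weights so that the best cycle has weight zero is the normalization used by Karp [5]. The substitution is a version, with boundary terms, of the familiar fact that a stationary three-state Markov chain has a single net current around its triangle; see, e.g., [6].

Section II recalls the model, and Section III states and proves the theorem. Sections IV and V contain discussions and the conclusion.

## II. The Deterministic Model

We use the decode-and-forward, routing-only model of [3, Section V]. The network has $L$ layers. Each side of a layer has three virtual nodes, indexed by $[0:2]=\{0,1,2\}$. Nodes $1$ and $2$ hold the private messages of the two users, and node $0$ holds their common message. In every layer, a bit-pipe with parameter $\sigma_{ij}^2\ge0$ leads from node $i$ to node $j$. These parameters are derived from the physical channel in [3], but here they may be any nonnegative numbers.

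A *scheme* assigns a resource $\delta_{ij}^{(\ell)}\ge0$ and a flow $f_{ij}^{(\ell)}\ge0$ to each link $(i,j)$ of each layer $\ell\in[1:L]$. It must respect the link capacities and the resource budget,

$$
f_{ij}^{(\ell)}\le\delta_{ij}^{(\ell)}\sigma_{ij}^2,\qquad \sum_{\ell=1}^{L}\sum_{i,j}\delta_{ij}^{(\ell)}\le L, \tag{1}
$$

and every intermediate node must forward what it receives:

$$
\sum_{j}f_{jk}^{(\ell)}=\sum_{j}f_{kj}^{(\ell+1)},\qquad k\in[0:2],\ \ \ell\in[1:L-1]. \tag{2}
$$

By (2), the total flow $R=\sum_{i,j}f_{ij}^{(\ell)}$ is the same in every layer. It is the *throughput* of the scheme. The *LIC sum capacity* $C_{\sf sum}^{(L)}$ is the supremum of $R$ over all schemes.

Any routing of messages from the virtual sources to the virtual destinations gives a scheme, by adding up the rates on each link. The scheme in our achievability proof is itself such a routing, and it fills every link to capacity. Hence the theorem below holds equally if one admits only explicit routings, or requires $f_{ij}^{(\ell)}=\delta_{ij}^{(\ell)}\sigma_{ij}^2$ as in the proof in [3].

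*Notations:* We write $M(x_1,\dots,x_k)=k/\sum_n x_n^{-1}$ for the harmonic mean, which is $0$ if some $x_n=0$. A *mode* is a directed cycle $i_1\to\cdots\to i_k\to i_1$ through distinct elements of $[0:2]$. Its *value* is $M(\sigma_{i_1i_2}^2,\dots,\sigma_{i_ki_1}^2)$. There are eight modes: three of length one, three of length two, and two of length three.

## III. Multi-hop Networks with Identical Layers

The following is [3, Theorem 2], together with a bound for finite $L$.

**Theorem 1 (Identical layers).** *Let $C^*$ be the largest value of a mode:*

$$
\begin{aligned}
C^*=\max\big\{&\sigma_{11}^2,\ \sigma_{00}^2,\ \sigma_{22}^2,\ M(\sigma_{10}^2,\sigma_{01}^2),\ M(\sigma_{20}^2,\sigma_{02}^2),\ M(\sigma_{12}^2,\sigma_{21}^2),\\
&M(\sigma_{10}^2,\sigma_{02}^2,\sigma_{21}^2),\ M(\sigma_{20}^2,\sigma_{01}^2,\sigma_{12}^2)\big\}.
\end{aligned}
$$

*Then, for every $L\ge5$,*

$$
C^*\le C_{\sf sum}^{(L)}\le\frac{L}{L-4}\,C^*.
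$$

*In particular, $C_{\sf sum}:=\lim_{L\to\infty}C_{\sf sum}^{(L)}$ exists and equals $C^*$.*

*Proof.* We begin with the converse. Give link $(i,j)$ the weight

$$
w_{ij}=\min\left\{\frac{C^*}{\sigma_{ij}^2}-1,\ 2\right\}\in[-1,2],
$$

where $w_{ij}=2$ if $\sigma_{ij}^2=0$. *The weights along any mode have a nonnegative sum.* This is clear if one of them equals $2$, since there are at most two others. Otherwise, a mode of length $k$ has a value $m>0$, and its weights add up to $k(C^*/m-1)\ge0$.

Take any scheme with throughput $R$, and let $F_{ij}=\sum_\ell f_{ij}^{(\ell)}$. By (1), we have $(1+w_{ij})f_{ij}^{(\ell)}\le C^*\delta_{ij}^{(\ell)}$, the left side being zero when $\sigma_{ij}^2=0$. Summing over all links and layers gives

$$
LR+\sum_{i,j}w_{ij}F_{ij}\le LC^*. \tag{3}
$$

By (2), the net outflow of node $k$ telescopes:

$$
b_k:=\sum_j(F_{kj}-F_{jk})=\sum_jf_{kj}^{(1)}-\sum_jf_{jk}^{(L)}.
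$$

Both sums on the right lie in $[0,R]$, so $|b_k|\le R$.

Exchanging the labels $1$ and $2$ only permutes the modes, so we may assume $N:=F_{12}-F_{21}\ge0$. The definitions of $N$, $b_1$ and $b_2$ read

$$
F_{12}=F_{21}+N,\qquad F_{01}=F_{10}+N-b_1,\qquad F_{20}=F_{02}+N+b_2.
$$

Substituting these three expressions, we get

$$
\begin{aligned}
\sum_{i,j}w_{ij}F_{ij}={}&w_{00}F_{00}+w_{11}F_{11}+w_{22}F_{22}\\
&+(w_{01}+w_{10})F_{10}+(w_{12}+w_{21})F_{21}+(w_{20}+w_{02})F_{02}\\
&+(w_{01}+w_{12}+w_{20})N\\
&-w_{01}b_1+w_{20}b_2.
\end{aligned}\tag{4}
$$

Each term in the first three lines is the total weight of a mode times a nonnegative number. The last line is at least $-4R$. Hence (3) yields $(L-4)R\le LC^*$, which is the upper bound.

For the achievability, we may assume $C^*>0$. Choose a mode of value $C^*$, and let $k$ be its length. Start a message of rate $C^*/k$ at each of its $k$ nodes, and move every message one step along the cycle per layer. In each layer, every link $(i,j)$ of the mode then carries exactly one message. Give that link the resource $C^*/(k\sigma_{ij}^2)$, and give the other links nothing. By the definition of the harmonic mean, these resources add up to $1$ per layer. Thus (1) and (2) hold, and the throughput is $C^*$. $\blacksquare$

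**Remark 1 (Structure of optimal schemes).** Suppose that $R\ge C^*>0$. By (3), the seven nonnegative terms in (4) add up to at most $4R$. Since now $w_{ij}>-1$ for every link, each mode of value less than $C^*$ has strictly positive total weight. The flow that multiplies this weight in (4) is therefore at most $R$ times a constant independent of $L$, whereas the total flow is $LR$. In this sense, every optimal scheme for a long network sends all but an $O(1/L)$ fraction of its traffic along optimal modes. $\square$

## IV. Discussions

### A. Comparison with the Minimum Cycle Mean Approach

With link costs $1/\sigma_{ij}^2$, the number $1/C^*$ is the minimum cycle mean of [5]. Standard tools therefore give another converse, in two stages.

1. Decompose the flow into source-to-destination paths [7], and reduce to a cheapest path. This reduction is the content of [3, Corollary 1].
2. View that path as a walk on three nodes, and delete cycles from it one at a time until at most two links remain. Each deleted cycle costs at least $1/C^*$ per link.

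Alternatively, one can cancel cycles from the summed flow by an iteration like that of [8], or construct shortest-path potentials for a dual bound.

Each of these arguments rests on an auxiliary existence statement, proved by an iteration or an extremal choice. The proof in Section III needs no such statement, because (4) holds for the given scheme and is checked by substitution. In exchange, (4) is specific to three virtual nodes, which is the setting of the theorem. Cycle deletion also applies to more users, and gives $L-2$ in place of $L-4$, with the same limit.

### B. Feedback

In [3, Theorems 3 and 4], a network with feedback is reduced to one without feedback, in which $\sigma_{10}^2$ and $\sigma_{20}^2$ are replaced by possibly larger parameters. These can violate relations that hold for a channel without feedback, such as $\sigma_{10}^2\le\sigma_{11}^2$; see [3, Example 7]. Our proof uses no relation among the parameters. Given that reduction, which we do not reprove, Theorem 1 therefore also yields the feedback sum capacity of [3, Theorem 5].

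## V. Conclusion

We proved the eight-mode theorem of Huang-Suh-Zheng directly from the capacity, resource and conservation constraints. The identity (4) takes the place of both the continuity lemma and the linear program in the original converse. It also gives a convergence bound that is uniform over all channel parameters.
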